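\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\af}{\mathfrak a}
\newcommand{\nf}{\mathfrak n}
\newcommand{\uf}{\mathfrak u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D^G(G/K,V)}
\newcommand{\m}{\mathbf m}
\newcommand{\st}{\mathsf t}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title[Eigenvalues of Shimura operators]{Eigenvalues of Shimura operators on vector bundles on Hermitian symmetric spaces}
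\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shimura operators span the ring of invariant differential operators on an irreducible homogeneous vector bundle $G\times_KV_\tau$ over a Hermitian symmetric space. We find a closed formula for their eigenvalues, valid for every $G/K$ and every $\tau$. When the ring is commutative the formula is a sum over tableaux, which for line bundles reduces to Okounkov's interpolation polynomials. In the commutative case we also determine the finite-dimensional representations of $G$ containing $\tau$. We prove an interpolation theorem for the operators and expand the matrix spherical functions in hypergeometric series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the eigenvalues of the Shimura operators on all irreducible homogeneous vector bundles over Hermitian symmetric spaces. Let $G/K$ be an irreducible Hermitian symmetric space of non-compact type with holomorphic tangent space $\p^+$. Let $(\tau,V)$ be an irreducible representation of $K$, and let $\cD$ be the ring of invariant differential operators on $G\times_KV$. The $n$-th iterate $\bar D_n$ of the Cauchy--Riemann operator takes values in the bundle with fibre $S^n(\p^+)\otimes V$. Each $K$-endomorphism $T$ of this fibre gives a \emph{Shimura operator}
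$$\cL_T=\bar D_n^*\,T\,\bar D_n ,$$
and these operators span $\cD$. Shimura \cite{Sh} introduced them for $T$ the projection onto a Schmid component of $S^n(\p^+)$, and asked for their eigenvalues.

For line bundles the problem was solved by Sahi and Zhang \cite{SZ}, who recognized the eigenvalues as the interpolation polynomials of Okounkov \cite{Ok}. For bundles of higher rank the ring is usually not commutative. By Deitmar's theorem \cite{D} it is commutative exactly when $\tau$ is multiplicity-free under the centralizer $M\subset K$ of a Cartan subspace. Van Haastrecht, Zhang and Zhao \cite{HZZ} classified such $\tau$, and posed the problems of finding the eigenvalues of the Shimura operators and the finite-dimensional representations of $G$ containing $\tau$. We solve the first problem for every $\tau$, whether or not the ring is commutative, and the second for every $\tau$ that is multiplicity-free under $M$. No classification is used.

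\subsection{Main results and methods}

Let $e_1,\dots,e_r\in\p^+$ be root vectors for the Harish-Chandra strongly orthogonal roots, with coroots $H_j$. They determine a chain $M=K_0\subset\dots\subset K_r=K$ and a chain of spaces of $V$-valued polynomials
$$V=\cP^{(0)}\subset\dots\subset\cP^{(r)}=S(\p^+)\otimes V .$$
On $\cP^{(j)}$ there is an operator $Q_j$, given explicitly by quadratic Casimir operators. The eigenvalue of $D\in\cD$ is its Harish-Chandra image $\omega(D)(\nu)\in\End_M(V)$, $\nu\in\C^r$. All notation is explained in Section \ref{prelim}.

\begin{theorem}[Theorems \ref{main}, \ref{CH} and \ref{interp}]
\ 

(1) Let $\tau$ be arbitrary. Define $B(\nu)=B_r(\nu_r)\cdots B_1(\nu_1)$, where
$$B_j(x)y=\exp\big(\tfrac12(x+\rho_j-h)e_j+[Q_j,e_j]\big)y$$
for $y\in\cP^{(j-1)}$ with $\tau(H_j)y=hy$. Then, with the adjoint taken in the Fock inner product,
$$\omega(\cL_T)(\nu)=B(-\bar\nu)^*\,T\,B(\nu).$$

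(2) Let $\tau|_M$ be multiplicity-free. Then $\cD$ has a basis of Shimura operators $\cL_\mu$ indexed by the $K$-types $\mu$ of $S(\p^+)\otimes V$. The eigenvalue of $\cL_\mu$ on an $M$-type $\sigma\subset V$ is
$$\sum_{\sigma=\kappa_0,\kappa_1,\dots,\kappa_r=\mu}\ \prod_{j=1}^r g_{\kappa_j/\kappa_{j-1}}(\nu_j),$$
where $\kappa_j$ runs over the $K_j$-types of $\cP^{(j)}$ and the $g_{\kappa/\kappa'}$ are the polynomials in one variable given by \eqref{g}.

(3) Let $\tau|_M$ be multiplicity-free. An irreducible finite-dimensional representation $W$ of $G$ contains $\tau$ if and only if $W^{\p^+}$ occurs in $S(\p^+)\otimes V$ and $W^{\p^-}$ occurs in $S(\p^-)\otimes V$.

(4) Let $\tau$ be any $K$-type whose highest weight is dominant for $G$. An invariant operator of order at most $2n$ is determined by, and can be prescribed freely on, the spaces $\Hom_K(W_\lambda,V)$, where $\lambda$ runs over the highest weights of $S^{\le n}(\p^+)\otimes V$. The Shimura operators form a triangular basis for this interpolation problem.
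\end{theorem}

Expanding (1) shows that the eigenvalue arises from the principal symbol on replacing monomials by explicit products of linear factors; see \eqref{expanded}. The eigenvalues are also the coefficients of a hypergeometric series for the matrix spherical functions of type $\tau$ (Proposition \ref{binomial}).

The method of \cite{SZ} identifies the eigenvalues with polynomials already known, and no such polynomials are available here. We compute the eigenvalues directly instead. The Taylor series of the Poisson kernel along $\p^-$ solves a first order system with one block of equations for each strongly orthogonal root. The $j$-th block is solved by exponentiating $e_j$ in a holomorphically induced representation of a Hermitian subalgebra of rank $j$. The central character of this representation changes from one step to the next, and depends on $\nu_j$ and on the $H_j$-weight of the vector.

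\subsection{Related results and questions}

On line bundles Zhang \cite{Z} computed the eigenvalues of Shimura's generators. For such bundles part (2) is equivalent to the theorem of \cite{SZ} combined with Okounkov's tableau formula \cite{Ok}, and Proposition \ref{binomial} is the known binomial formula. The vanishing argument in part (4) extends that of \cite{SZ}. A scalar supersymmetric analogue is proved in \cite{SZhu}. Writing the action of $\p^+$ as a commutator with Casimir operators is a known device; see \cite{BOO,KM}. The bound on multiplicities in $S(\p^+)\otimes V$ by those in $\tau|_M$ is also known; see \cite{Kob,Ki}.

Part (3) extends the theorems of Cartan--Helgason and Schlichtkrull \cite{Sc}. Kostant \cite{Kos} describes the branching to $K$ in general by linear equations on $V$. Schwarz \cite{Sw1} proved that for dominant $\tau$ the multiplicity of $\tau$ in $W$ equals that of $W^{\p^+}$ in $S(\p^+)\otimes V$; see \cite{Sw2} for other $\tau$. We use this fact in part (4) and include a short proof.

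We do not determine the discrete series in $L^2(G/K,V)$, which is also asked for in \cite{HZZ}. Our formula turns Shimura's positivity conditions into explicit inequalities, but we do not describe their solution set. The constants in \eqref{expanded} are matrix coefficients for the compact group $K$, and we do not claim that they are given by products.

\subsection{List of notation and symbols}

\begin{enumerate}
\item $\g^\C=\p^-+\kf^\C+\p^+$: the Harish-Chandra decomposition.
\item $(e_j,H_j,f_j)$: the $\mathfrak{sl}_2$-triples of the strongly orthogonal roots; $\xi_j=e_j+f_j$, $\nu_j=\nu(\xi_j)$, $\rho_j=\rho_\af(\xi_j)$.
\item $\cP=S(\p^+)\otimes V$: the Fock space, with homogeneous parts $\cP_n$, completion $\widehat\cP$ and subspaces $\cP^{(j)}$.
\item $\pi_s$: the holomorphically induced representation on $\cP$.
\item $\Psi_\nu$, $\omega(D)(\nu)$: the Poisson kernel and the eigenvalue of $D$.
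\item $W_\lambda$: the irreducible $G^\C$-module of highest weight $\lambda$.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We fix conventions for the root structure, the Fock space and the differential operators.

\subsection{Hermitian symmetric spaces}

Let $G$ be a connected simple Lie group of Hermitian type, contained in its simply connected complexification $G^\C$. Write $X\mapsto\bar X$ for the conjugation of $\g^\C$ with respect to $\g$. Fix a Cartan subalgebra in $\kf$ and a positive system containing the set $\Delta_n^+$ of roots of $\p^+$. Let $\rho$ be its half sum. Normalize the invariant form $(\ ,\ )$ so that long roots have square length $2$. Let $Z_0$ be the central element of $\kf^\C$ acting as $\pm1$ on $\p^\pm$. The character $\zeta=(Z_0,\cdot)$ of $\kf^\C$ satisfies $\zeta([z,w])=(z,w)$ for $z\in\p^+$, $w\in\p^-$.

Let $\gamma_1,\dots,\gamma_r$ be the strongly orthogonal roots, $\gamma_r$ being the highest root. Choose root vectors $e_j$ such that $f_j=\bar e_j$ and $H_j=[e_j,f_j]$ satisfy $\gamma_j(H_j)=2$. Then $\zeta(H_j)=1$. By the restricted root theorem \cite{Mo}, the weights of $\sum\R H_j$ in $\p^+$ are
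$$\gamma_j,\qquad \tfrac12(\gamma_i+\gamma_j)\quad(i<j),\qquad\tfrac12\gamma_j,$$
with multiplicities $1,a,b$. The non-zero weights in $\kf^\C$ are $\pm\frac12(\gamma_j-\gamma_i)$ and $\pm\frac12\gamma_j$, with multiplicities $a,b$.

The \emph{level} of a non-zero weight is the largest $j$ such that it does not vanish on $H_j$. Let $\p_j^\pm\subset\p^\pm$ be the sum of the weight spaces of level at most $j$. Let $\uf_j\subset\kf^\C$ be the sum of the weight spaces for $\frac12\gamma_j$ and $\frac12(\gamma_j-\gamma_i)$, $i<j$, and put $\uf=\sum\uf_j$. The list of weights shows that for $X\in\uf_j$
\begin{equation}\label{brackets}
[H_j,X]=X,\qquad [e_i,X]=0\ \ (i\ge j),\qquad [f_i,X]=0\ \ (i\ne j).
\end{equation}
Let $K_j\subset K$ be the subgroup fixing $e_{j+1},\dots,e_r$. The centralizer in $\g^\C$ of all $e_i,f_i$ with $i>j$ is the subalgebra
$$\g_j=\p_j^-+\kf_j^\C+\p_j^+ .$$
It contains $e_i,f_i,H_i$ and $\uf_i$ for $i\le j$.

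\subsection{Cayley transform and the Iwasawa decomposition}

The elements $\xi_j=e_j+f_j$ span a Cartan subspace $\af$, whose centralizer in $K$ is $M=K_0$. Call a restricted root $\alpha$ positive if the last non-zero number among $\alpha(\xi_1),\dots,\alpha(\xi_r)$ is positive. Let $G=NAK$ be the corresponding Iwasawa decomposition and $\rho_\af$ the half sum of the positive restricted roots, with multiplicities. We put $\nu_j=\nu(\xi_j)$ for $\nu\in(\af^\C)'$, and
$$\rho_j=\rho_\af(\xi_j)=1+b+a(j-1),\qquad e=\sum e_j,\qquad f=\sum f_j .$$

\begin{lemma}\label{cayley}
(1) We have $\nf^\C=\Ad(\exp f)(\p^++\uf)$. For $X\in\uf_j$,
$$\Ad(\exp f)X=X+[f_j,X]\in\nf^\C,\qquad \Ad(\exp f)H_j=H_j+2f_j\in\xi_j+\nf^\C .$$

(2) The part of $\p^-$ of level $j$ is $\C f_j+[f_j,\uf_j]$.
\end{lemma}

\begin{proof}
(1) A computation in $\mathfrak{sl}_2$ gives
$$\Ad\big(\exp f\,\exp(-e/2)\big)H_j=\Ad(\exp f)(H_j+e_j)=\xi_j .$$
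This automorphism therefore maps $\p^++\uf$ onto $\nf^\C$. The subalgebra $\p^++\uf$ contains $e$, so it is stable under $\Ad\exp(-e/2)$. The remaining statements follow from \eqref{brackets} and the last display.

(2) If $w\in\p^-$ is a weight vector of level $j$ outside $\C f_j$, then $[H_j,w]=-w$. Hence $w=[f_j,[e_j,w]]$, with $[e_j,w]\in\uf_j$. The opposite inclusion is clear from the weights.
\end{proof}

\subsection{Holomorphically induced representations}

We regard $\cP=S(\p^+)\otimes V$ as the space of $V$-valued polynomials on $\p^-$, so that $z\in\p^+$ acts by multiplication with $(z,\cdot)$. The Fock inner product on $\cP$ extends the $K$-invariant inner product on $V$ and makes the derivative $\partial_{\bar z}$ adjoint to $z$. It is $K$-invariant. We write $\widehat\cP=\prod_n\cP_n$ for the formal power series.

For $s\in\C$ put $\tau_s=\tau+s\zeta$. The representation of $\g^\C$ holomorphically induced from $\tau_s$ acts on $\cP$ and $\widehat\cP$ by the standard formulas
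\begin{equation}\label{pi}
\begin{aligned}
(\pi_s(w_0)F)(w)&=-\partial_{w_0}F(w), && w_0\in\p^-,\\
(\pi_s(X)F)(w)&=\tau_s(X)F(w)-\partial_{[X,w]}F(w), && X\in\kf^\C,\\
(\pi_s(z)F)(w)&=\tau_s([z,w])F(w)-\tfrac12\partial_{[[z,w],w]}F(w),\quad && z\in\p^+ .
\end{aligned}
\end{equation}
On $\kf^\C$, $\pi_0$ is the natural action. The same formulas with $w\in\p_j^-$ define a representation $\pi_s^{(j)}$ of $\g_j$ on
$$\cP^{(j)}=S(\p_j^+)\otimes V\subset\cP .$$
On $\kf_j^\C+\p_j^-$ it is the restriction of $\pi_s$. The orthogonal projection $P_j:\cP\to\cP^{(j)}$ is restriction of polynomials to $\p_j^-$. Hence $\pi_s^{(j)}(z)=P_j\pi_s(z)$ on $\cP^{(j)}$ for $z\in\p_j^+$.

Let $X_i$, $X^i$ be dual bases of $\kf^\C$. Let $C$ be the action of $\sum X_iX^i$ on $\cP$, and $C_S$ its action on the factor $S(\p^+)$ alone. Let $c_\tau$ and $c_1$ be its values on $V$ and $\p^+$. Define
\begin{equation}\label{Q}
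Q=\tfrac12(C-c_\tau)-\tfrac14(C_S+c_1\deg),\qquad Q_j=P_jQ|_{\cP^{(j)}} .
\end{equation}
The operator $Q_j$ is self-adjoint, preserves degrees and commutes with $K_j$.

\begin{lemma}\label{casimir}
For $z\in\p_j^+$ we have $\pi_s^{(j)}(z)=sz+[Q_j,z]$.
\end{lemma}

\begin{proof}
Since $P_j$ commutes with multiplication by $z$, it suffices to take $j=r$. Put $\Omega=\sum X_i\otimes\tau(X^i)$, so that $Q=\Omega+\frac14(C_S-c_1\deg)$. From $\sum_i([X_i,z],w)X^i=[z,w]$ we get
$$([\Omega,z]F)(w)=\tau([z,w])F(w),\qquad \big(([C_S,z]-c_1z)F\big)(w)=-2\,\partial_{[[z,w],w]}F(w).$$
Now compare with \eqref{pi}.
\end{proof}

\subsection{Shimura operators and their eigenvalues}

Sections of $G\times_KV$ are smooth maps $\varphi:G\to V$ with $\varphi(gk)=\tau(k)^{-1}\varphi(g)$. Let $R$ be the right regular representation of $U(\g^\C)$. The iterated Cauchy--Riemann operator is
$$(\bar D_n\varphi)(g)(w)=\frac1{n!}\,R(w)^n\varphi(g),\qquad w\in\p^- .$$
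It is $G$-invariant and takes values in sections of $G\times_K\cP_n$. For $T\in\End_K(\cP_n)$ let $\cL_T=\bar D_n^*T\bar D_n$, where $\bar D_n^*$ is the formal adjoint. We extend $T$ by zero to the other degrees.

Let $\{u_i\}$ be an orthonormal basis of $S^n(\p^+)$, and write $T(u_k\otimes v)=\sum_iu_i\otimes T_{ik}v$. Then $\bar D_n\varphi=\sum_ku_k\otimes R(\bar u_k)\varphi$, and so
\begin{equation}\label{LT}
\cL_T=(-1)^n\sum_{i,k}T_{ik}\,R(u_i)R(\bar u_k).
\end{equation}
The principal symbol of an invariant operator lies in $(S(\p^\C)\otimes\End V)^K$. As $Z_0$ acts trivially on $\End V$, this space is $\bigoplus_n\End_K(\cP_n)$, and the symbol of $\cL_T$ is $(-1)^nT$. Thus $T\mapsto\cL_T$ is a linear bijection
\begin{equation}\label{basis}
\bigoplus_{i\le n}\End_K(\cP_i)\ \longrightarrow\ \{D\in\cD:\ \operatorname{ord}D\le2n\}.
\end{equation}
The Schmid components of $S(\p^+)$ are indexed by partitions $\m$ with at most $r$ parts. Let $\pr_\m$ be the corresponding projection. Shimura's original operators are $\cL_\m=\cL_{\pr_\m\otimes1}$, together with those obtained by interchanging $\p^+$ and $\p^-$. Our results apply to the latter by symmetry.

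For any finite-dimensional unitary $K$-module $(\tau,V)$ the Poisson kernel is
$$\Psi_\nu(n\exp(\xi)k)=e^{(\nu+\rho_\af)(\xi)}\tau(k)^{-1},\qquad n\in N,\ \xi\in\af,\ k\in K .$$
Let $D$ be an invariant operator between two homogeneous bundles. Since $D$ commutes with $NA$, there is a linear map $\omega(D)(\nu)$ between the fibres such that
$$D(\Psi_\nu v)=\Psi_\nu\,\omega(D)(\nu)v .$$
This map commutes with $M$, is polynomial in $\nu$, and satisfies $\omega(D'D)=\omega(D')\omega(D)$. On $\cD$, $\omega$ is the Harish-Chandra homomorphism studied by Lepowsky \cite{L}, and it gives the action on all Poisson--Szeg\H{o} transforms. If $\tau|_M$ is multiplicity-free, $\omega(D)(\nu)$ acts on each $M$-type $\sigma\subset V$ by a scalar $\omega(D)(\sigma,\nu)$. Up to the sign and shift of $\nu$, this is the eigenvalue in \cite[Section 4]{HZZ}.

\section{Eigenvalues of the Shimura operators}

For $x\in\C$ define $B_j(x):\cP^{(j-1)}\to\widehat\cP^{(j)}$ by
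\begin{equation}\label{Bj}
B_j(x)y=\exp\big(\tfrac12(x+\rho_j-h)e_j+[Q_j,e_j]\big)y\qquad\text{if }\tau(H_j)y=hy .
\end{equation}
Here $\tau(H_j)$ acts on the factor $V$. The exponent raises degrees by one, so $B_j(x)$ is well defined and extends to formal power series. It commutes with $K_{j-1}$. Put
$$B(\nu)=B_r(\nu_r)\cdots B_1(\nu_1):V\to\widehat\cP .$$

For a partition $\m$, a \emph{tableau} $\sT$ of shape $\m$ is a chain of partitions $\emptyset=\m^0\subset\dots\subset\m^r=\m$. We write $\sT(\square)=j$ for the boxes of $\m^j/\m^{j-1}$. The box in row $i$ and column $k$ has content $c(\square)=k-1-\frac a2(i-1)$. Set
$$y_\sT=\pr_{\m^r}\exp(e_r)\cdots\pr_{\m^1}\exp(e_1)\,1\in S(\p^+),\qquad \psi_\sT=\|y_\sT\|^2 .$$
The $\psi_\sT$ are the weights in the usual tableau expansion of the zonal polynomial $\|\pr_\m\exp(\sum t_je_j)\|^2$, which is a multiple of a Jack polynomial in $t_1^2,\dots,t_r^2$; see \cite[VI.10]{Mac}.

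This section is devoted to the following theorem.

\begin{theorem}\label{main}
(1) For every $\tau$ and every $T\in\End_K(\cP_n)$,
\begin{equation}\label{closed}
\langle\omega(\cL_T)(\nu)v,v'\rangle=\langle T\,B(\nu)v,\,B(-\bar\nu)v'\rangle,\qquad v,v'\in V .
\end{equation}

(2) Let $\tau|_M$ be multiplicity-free. Then each $\cP^{(j)}$ is multiplicity-free under $K_j$. Let $\kappa\subset\cP^{(j)}$ be a $K_j$-type, with projection $\pr_\kappa$, and let $\kappa'\subset\cP^{(j-1)}$ be a $K_{j-1}$-type. Put $k=\deg\kappa-\deg\kappa'$, and for a unit vector $y\in\kappa'$ put
\begin{equation}\label{g}
g_{\kappa/\kappa'}(x)=\frac1{k!^2}\Big\langle\pr_\kappa\big(s_+e_j+[Q_j,e_j]\big)^ky,\ \big(\overline{s_-}\,e_j+[Q_j,e_j]\big)^ky\Big\rangle .
\end{equation}
Here $s_\pm=\frac12(\pm x+\rho_j-h)$, $h$ is the value of $\tau(H_j)$ on $\kappa'$, and $g_{\kappa/\kappa'}=0$ if $k<0$. The operators $\cL_\mu=\cL_{\pr_\mu}$, for $\mu$ a $K$-type of $\cP$, form a basis of $\cD$, and
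\begin{equation}\label{tableau}
\omega(\cL_\mu)(\sigma,\nu)=\sum_{\sigma=\kappa_0,\kappa_1,\dots,\kappa_r=\mu}\ \prod_{j=1}^rg_{\kappa_j/\kappa_{j-1}}(\nu_j).
\end{equation}
Every factor is non-negative for imaginary $\nu$.

(3) Let $\tau$ be arbitrary, and let $v\in V$ be a unit vector with $\tau(\uf)v=0$ and $\tau(H_j)v=h_jv$. Then
\begin{equation}\label{extreme}
\langle\omega(\cL_\m)(\nu)v,v\rangle=\sum_{\sT}\psi_\sT\prod_{\square\in\m}\left[\Big(\frac{\rho_{\sT(\square)}+h_{\sT(\square)}}2+c(\square)\Big)^2-\frac{\nu_{\sT(\square)}^2}4\right],
\end{equation}
the sum being over the tableaux of shape $\m$.
\end{theorem}

\subsection{Formal adjoints}

\begin{lemma}\label{adjoint}
For an invariant operator $D$ between two homogeneous Hermitian bundles, $\omega(D^*)(\nu)=\omega(D)(-\bar\nu)^*$.
\end{lemma}

\begin{proof}
Identify sections with vector-valued functions on $NA$. The invariant measure at $n\exp\xi$ is $e^{-2\rho_\af(\xi)}dn\,d\xi$. Thus
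$$R(X)^*=-R(X)\quad(X\in\nf),\qquad R(\xi)^*=-R(\xi)+2\rho_\af(\xi)\quad(\xi\in\af).$$
The operator $D$ is a matrix with entries in $U((\nf+\af)^\C)$. Write $D=D_0+D_1$, where the entries of $D_0$ lie in $U(\af^\C)$ and those of $D_1$ lie in the two-sided ideal generated by $\nf$. This ideal is stable under adjoints and kills left $N$-invariant functions. So only $D_0$ contributes to $\omega(D)$ and $\omega(D^*)$. On the exponential function with exponent $\nu+\rho_\af$, the operator $R(\xi)^*$ acts by $(-\nu+\rho_\af)(\xi)$. This is the complex conjugate of the value of $R(\xi)$ at the parameter $-\bar\nu$, which proves the lemma.
\end{proof}

\subsection{The Taylor series of the Poisson kernel}

Consider the following equations for $F\in\widehat\cP$, for $j=1,\dots,r$:
\begin{equation}
\pi_0(X+[f_j,X])F=0\quad(X\in\uf_j),\qquad \pi_0(H_j+2f_j)F=-(\nu_j+\rho_j)F. \tag{$\mathrm E_j$}
\end{equation}

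\begin{lemma}\label{system}
For $v\in V$, the series $F=\sum_n\omega(\bar D_n)(\nu)v$ is the unique solution of $(\mathrm E_1),\dots,(\mathrm E_r)$ with $F(0)=v$.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto\sum_n(\bar D_n\varphi)(1)$ intertwines the left regular action of $\kf^\C+\p^-$ with $\pi_0$. For $\kf^\C$ this is the $K$-equivariance of $\bar D_n\varphi$. For $w_0\in\p^-$ it holds because $\p^-$ is abelian, and the left regular action of $w_0$ agrees with $-R(w_0)$ at the identity.

Under the left regular action $\Psi_\nu v$ is killed by $\nf^\C$, and $\xi_j$ acts on it by $-(\nu_j+\rho_j)$. So $F$ is a solution by Lemma \ref{cayley}(1).

By Lemma \ref{cayley}(2), for each $w\in\p^-$ the equations express $\partial_wF$ as a degree-preserving operator applied to $F$. Hence each homogeneous part of a solution determines the next one.
\end{proof}

\begin{lemma}\label{solution}
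The solution in Lemma \ref{system} is $B(\nu)v$.
\end{lemma}

\begin{proof}
We may assume that $\tau(H_j)v=h_jv$ for all $j$. Put $F_0=v$ and $F_j=B_j(\nu_j)F_{j-1}$. Clearly $F_j(0)=v$. We show by induction that $F_j$ satisfies $(\mathrm E_1),\dots,(\mathrm E_j)$.

For $i<j$ the element $H_j$ acts on $\cP^{(i)}$ through the factor $V$, and it commutes with $Q$, $P_i$ and $e_i$. Hence $\pi_0(H_j)F_{j-1}=\tau(H_j)F_{j-1}=h_jF_{j-1}$. Put
$$s=\tfrac12(\nu_j+\rho_j-h_j),\qquad\pi=\pi_s^{(j)} .$$
By Lemma \ref{casimir}, $F_j=\exp(\pi(e_j))F_{j-1}$. Therefore
\begin{equation}\label{conj}
\pi(Y)F_j=\exp(\pi(e_j))\,\pi\big(\exp(-\ad e_j)Y\big)F_{j-1},\qquad Y\in\g_j .
\end{equation}

The elements $Y$ occurring in $(\mathrm E_i)$, $i<j$, lie in $\kf_i^\C+\p_i^-$. They commute with $e_j$, and $\pi(Y)-\pi_0(Y)$ is a constant. Thus these equations pass from $F_{j-1}$ to $F_j$.

For $(\mathrm E_j)$ we use \eqref{brackets} and the $\mathfrak{sl}_2$-relations, which give
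$$\exp(-\ad e_j)(X+[f_j,X])=[f_j,X],\qquad \exp(-\ad e_j)(H_j+2f_j)=2f_j-H_j .$$
The vectors $f_j$ and $[f_j,X]$ have level $j$, so the derivatives along them kill $F_{j-1}\in\widehat\cP^{(j-1)}$. Also $\pi(H_j)F_{j-1}=(h_j+s)F_{j-1}$. By \eqref{conj},
$$\pi(X+[f_j,X])F_j=0,\qquad\pi(H_j+2f_j)F_j=-(h_j+s)F_j .$$
Now $\zeta(X)=0$, $\zeta(H_j)=1$ and $h_j+2s=\nu_j+\rho_j$. So these are exactly the equations $(\mathrm E_j)$.
\end{proof}

We now prove Theorem \ref{main} (1).

\begin{proof}
By Lemmas \ref{system} and \ref{solution}, $\omega(\bar D_n)(\nu)$ is the part $B^{[n]}(\nu)$ of $B(\nu)$ of degree $n$. By Lemma \ref{adjoint}, $\omega(\bar D_n^*T\bar D_n)(\nu)=B^{[n]}(-\bar\nu)^*\,T\,B^{[n]}(\nu)$.
\end{proof}

Let us make the dependence on $\nu$ explicit. Let $\Pi_{j,q}$ be the spectral projections of $Q_j$, and $\Pi_h$ the joint spectral projections of the $\tau(H_j)$ on $V$. A \emph{path} $\st$ of length $n$ consists of a joint eigenvalue $h=(h_1,\dots,h_r)$, integers $k_j\ge0$ with sum $n$, and for each $j$ a sequence $q_{j,0},\dots,q_{j,k_j}$ of eigenvalues of $Q_j$. Put
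\begin{gather*}
\Gamma_\st=\Gamma_r\cdots\Gamma_1\Pi_h,\qquad \Gamma_j=\frac1{k_j!}\,\Pi_{j,q_{j,k_j}}e_j\cdots\Pi_{j,q_{j,1}}e_j\,\Pi_{j,q_{j,0}},\\
p_\st(\nu)=\prod_{j=1}^r\prod_{i=1}^{k_j}\Big(\frac{\nu_j+\rho_j-h_j}2+q_{j,i}-q_{j,i-1}\Big).
\end{gather*}
Only finitely many $\Gamma_\st$ are non-zero for a given $n$. Since
$$\Pi_{j,q'}\big(se_j+[Q_j,e_j]\big)\Pi_{j,q}=(s+q'-q)\,\Pi_{j,q'}e_j\Pi_{j,q},$$
we have $B^{[n]}(\nu)=\sum_\st p_\st(\nu)\Gamma_\st$. Thus \eqref{closed} reads
\begin{equation}\label{expanded}
\omega(\cL_T)(\nu)=\sum_{\st,\st'}p_\st(\nu)\,p_{\st'}(-\nu)\ \Gamma_{\st'}^*\,T\,\Gamma_\st .
\end{equation}
Keeping only the leading monomials of the $p_\st$ gives the principal symbol of $\cL_T$ along $\af$.

\subsection{The multiplicity-free case}

\begin{lemma}\label{mf}
If $\tau|_M$ is multiplicity-free, then $\cP^{(j)}$ is multiplicity-free under $K_j$.
\end{lemma}

\begin{proof}
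Let $\mathfrak b=\sum_{i\le j}(\C H_i+\uf_i)\subset\kf_j^\C$ and $w_j=f_1+\dots+f_j$. By \eqref{brackets} and Lemma \ref{cayley}(2), $[\mathfrak b,w_j]=\p_j^-$. So the orbit of $w_j$ under the connected group with Lie algebra $\mathfrak b$ is open in $\p_j^-$.

Let $E$ be an irreducible $K_j$-module. Its lexicographically highest weight space for $(H_j,\dots,H_1)$ is $M$-stable and consists of $\mathfrak b$-eigenvectors. Choose an irreducible $M$-submodule $U$ of this weight space, and consider
$$\Hom_{K_j}(E,\cP^{(j)})\to\Hom_M(U,V),\qquad \phi\mapsto\big(u\mapsto\phi(u)(w_j)\big).$$
If $\phi$ is in the kernel, then each $\phi(u)$, $u\in U$, vanishes on the open orbit. Hence $\phi(U)=0$, and so $\phi=0$. The target has dimension at most one.
\end{proof}

We now prove Theorem \ref{main} (2).

\begin{proof}
By Lemma \ref{mf} the $K_j$-types of $\cP^{(j)}$ are homogeneous and mutually orthogonal. By \eqref{basis} the $\cL_\mu$ form a basis. The operators $\tau(H_j)$ and $B_j(-\bar x)^*\pr_\kappa B_j(x)$ on $\cP^{(j-1)}$ commute with $K_{j-1}$, so they are scalar on each $\kappa'$. By \eqref{Bj} the second scalar is \eqref{g}. Thus we have the branching rule
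$$B_j(-\bar x)^*\,\pr_\kappa\,B_j(x)=\sum_{\kappa'}g_{\kappa/\kappa'}(x)\,\pr_{\kappa'} ,$$
a finite sum. Applying it in \eqref{closed} for $j=r,r-1,\dots,1$ gives \eqref{tableau}. If $x$ is imaginary, then $-\bar x=x$ and the left side is positive semidefinite.
\end{proof}

\subsection{The highest weight vector}

We finally prove Theorem \ref{main} (3).

\begin{proof}
First let $\tau$ be trivial, and write $B^0$ for $B$. Then $P_j$ is the limit of the action of $\exp(-t\sum_{i>j}H_i)$ as $t\to\infty$. So it commutes with every $\pr_\m$ and with $Q$.

The Schmid component $\m$ has highest weight $\sum_im_i\gamma_{r+1-i}$; see \cite{FK}. Inserting its Casimir eigenvalue in \eqref{Q} shows that $Q$ acts on it by
$$\tfrac12\sum_im_i(m_i-1)-\tfrac a2\sum_i(i-1)m_i=\sum_{\square\in\m}c(\square).$$
Multiplication by $e_j$ changes the highest weight by a root in $\Delta_n^+$, so it adds one box to the partition. Therefore \eqref{Bj} gives
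\begin{equation}\label{scalar}
\pr_\m B^0(\nu)1=\sum_\sT\ \prod_{\square\in\m}\Big(\frac{\nu_{\sT(\square)}+\rho_{\sT(\square)}}2+c(\square)\Big)\,y_\sT .
\end{equation}

The $y_\sT$ are mutually orthogonal. More generally, let $y,y'$ be the vectors attached to two distinct chains $(\m^0,\dots,\m^j)$. We claim that $\langle Ay,y'\rangle=0$ for every $K_j$-endomorphism $A$ of $\cP^{(j)}$. By Lemma \ref{mf}, $A$ commutes with each $\pr_\m$, which settles the case where the last partitions differ. If they agree, apply induction to the $K_{j-1}$-endomorphism $P_{j-1}\exp(\partial_{f_j})A\pr_{\m^j}\exp(e_j)$ of $\cP^{(j-1)}$.

Now let $\tau$ and $v$ be as in the statement. Since $\tau(\uf)v=0$, the series $B^0(\nu+h)1\otimes v$ satisfies all the equations $(\mathrm E_j)$. By Lemmas \ref{system} and \ref{solution} it equals $B(\nu)v$. Substituting this and \eqref{scalar} into \eqref{closed} gives \eqref{extreme}.
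\end{proof}

\begin{remark}
For a line bundle all $h_j$ are equal, and \eqref{extreme} is Okounkov's tableau formula. For $G=Sp(r,\R)$ and $\tau$ a twist of $\bigwedge^k\C^r$, the Weyl group permutes the $M$-types of $V$ transitively. By the Weyl invariance in \cite[Theorem 1.1(3)]{HZZ}, formula \eqref{extreme} then gives every eigenvalue of every $\cL_\m$.
\end{remark}

\begin{remark}\label{twist}
Twisting $\tau$ by $\ell\zeta$ adds $\ell\deg$ to $Q_j$ and $\ell$ to $h$. In \eqref{Bj} this amounts to replacing $\rho_j$ by $\rho_j+\ell$. In particular the eigenvalues are polynomial in $\ell$.
\end{remark}

\section{Finite-dimensional representations, interpolation and spherical functions}

We apply the results of the previous section to finite-dimensional representations and to spherical functions.

Let $W$ be an irreducible finite-dimensional $G^\C$-module, with an inner product for which $\kf$ is skew-Hermitian and $\p$ is Hermitian. The spaces $W^\pm=W^{\p^\pm}$ are irreducible under $K$, and $W=S(\p^\mp)W^\pm$. The space $W^N$ is irreducible under $M$, and as an $MA$-module it determines $W$. Write the character of $\af$ on $W^N$ as $-\nu_W-\rho_\af$.

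Each $\iota\in\Hom_K(W,V)$ gives a $G$-map $x\mapsto\varphi_{\iota,x}$ into the space of sections, where $\varphi_{\iota,x}(g)=\iota(g^{-1}x)$. Every $G$-map arises in this way. So $\cD$ acts on $\Hom_K(W,V)$ by $D\varphi_{\iota,x}=\varphi_{D\iota,x}$. For $x\in W^N$ we have $\varphi_{\iota,x}=\Psi_{\nu_W}\iota(x)$, so this action is computed by Theorem \ref{main} at $\nu=\nu_W$. Define
$$\iota^\sharp:W\to\cP,\qquad\iota^\sharp(x)(w)=\iota(\exp(-w)x).$$
This map intertwines the action of $\kf^\C+\p^-$ with $\pi_0$. Since $W=S(\p^-)W^+$, the map
\begin{equation}\label{J}
J:\Hom_K(W,V)\to\Hom_K(W^+,\cP),\qquad J\iota=\iota^\sharp|_{W^+},
\end{equation}
is injective.

\subsection{A Cartan--Helgason theorem}

\begin{theorem}\label{CH}
Let $\tau$ be arbitrary, and put
$$m=[W:V]_K,\qquad m^\pm=[S(\p^\pm)\otimes V:W^\pm]_K,\qquad m^0=[V:W^N]_M .$$
Then $m\le m^\pm\le m^0$ and $m\ge m^++m^--m^0$. In particular, if $\tau|_M$ is multiplicity-free, then $m=m^+m^-$.
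\end{theorem}

\begin{proof}
Replacing $(\p^+,e_j,f_j,H_j)$ by $(\p^-,f_j,e_j,-H_j)$ leaves $\af$, $N$ and $\Psi_\nu$ unchanged. So every statement about $m^+$ has a counterpart for $m^-$. The injectivity of \eqref{J} gives $m\le m^\pm$.

Put $\nu=\nu_W$. Let $Y^\pm$ be the space of $\theta\in\Hom_M(W^N,V)$ such that, for large $n$, $R(S^n(\p^\mp))$ kills all the sections $\Psi_\nu\theta(x)$. We claim that $\dim Y^\pm\ge m^\pm$.

By Lemma \ref{cayley}(1), $W^N=\exp(f)W_0$, where $W_0\subset W^+$ is the space of vectors killed by $\p^++\uf$. Moreover $H_j$ acts on $W_0$ by $-(\nu_j+\rho_j)$. For $\phi\in\Hom_K(W^+,\cP)$ and $x_0\in W_0$, the polynomial
$$F=\exp(\pi_0(f))\phi(x_0)$$
therefore satisfies all the equations $(\mathrm E_j)$. Define $\theta(\exp(f)x_0)=F(0)$. This map is $M$-equivariant, since $M$ fixes $f$. By Lemma \ref{system}, $F=\sum_n\omega(\bar D_n)(\nu)F(0)$. As $F$ is a polynomial, $\theta\in Y^+$. If $\theta=0$, then $F=0$ for all $x_0$, so $\phi(W_0)=0$ and $\phi=0$. This proves the claim. It follows that $m^\pm\le m^0$ and
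$$\dim(Y^+\cap Y^-)\ge m^++m^--m^0 .$$

It remains to extend each $\theta\in Y^+\cap Y^-$ to an element of $\Hom_K(W,V)$. Let $I$ be the space of analytic functions $\chi:G\to(W^N)^*$ with $\chi(pg)=\chi(g)\circ p^{-1}$ for $p\in MAN$, with $G$ acting by right translation. The module $W^*$ embeds in $I$ by $\eta\mapsto(g\mapsto\eta\circ g^{-1}|_{W^N})$. It is the only irreducible finite-dimensional $\g^\C$-submodule of $I$. Indeed, such a submodule $E$ is $G$-stable by analyticity. Its embedding is determined by evaluation at $1$, whose transpose is an $MA$-isomorphism $W^N\to(E^*)^N$. Hence $E\cong W^*$, and the embedding is unique up to a scalar by Schur's lemma.

The functions $\chi_\eta(g)=\eta\circ\Psi_\nu(g)\circ\theta$, $\eta\in V^*$, lie in $I$ and depend $K$-equivariantly on $\eta$. They are killed by $S^n(\p^+)$ and $S^n(\p^-)$ for large $n$. Since $\ad\p^\pm$ is nilpotent, $\p^+$ and $\p^-$ act locally nilpotently on the $\g^\C$-module which they generate. This module is $S(\p^-)S(\p^+)\{\chi_\eta\}$, so it is finite-dimensional and hence contained in $W^*$. The transpose of the resulting $K$-map $V^*\to W^*$ extends $\theta$.
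\end{proof}

\subsection{Interpolation}

Let $\Lambda$ be the set of highest weights of the $K$-types of $\cP$. For $\mu\in\Lambda$ let $\cP[\mu]$ be the isotypic component. It is homogeneous, since $Z_0$ detects the degree, and we denote its degree by $|\mu|$. For a weight $\eta$ put $\epsilon(\eta)=\det s$ if $s(\eta+\rho)-\rho\in\Lambda$ for an element $s$ of the Weyl group of $K$, and $\epsilon(\eta)=0$ if there is no such $s$.

\begin{theorem}\label{interp}
Assume that the highest weight of $\tau$ is dominant for $\g^\C$. Then each $\lambda\in\Lambda$ is dominant, and the following hold.

(1) If $T\in\End_K(\cP[\mu])$, then $\cL_T$ vanishes on $\Hom_K(W_\lambda,V)$ unless the $K$-type $\mu$ occurs in the span of the derivatives of all orders of $\cP[\lambda]$. In particular it vanishes when $|\lambda|\le|\mu|$ and $\lambda\ne\mu$.

(2) For each $n$ the action of $\cD$ gives a linear isomorphism
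$$\{D\in\cD:\operatorname{ord}D\le2n\}\ \cong\bigoplus_{\lambda\in\Lambda,\ |\lambda|\le n}\End\big(\Hom_K(W_\lambda,V)\big).$$

(3) Let $\tau|_M$ be multiplicity-free. Then $\cL_\mu$ is the only invariant operator of order at most $2|\mu|$ which has eigenvalue zero on $W_\lambda$ for $\lambda\in\Lambda$, $|\lambda|\le|\mu|$, $\lambda\ne\mu$, and whose eigenvalue on $W_\mu$ is
\begin{equation}\label{hook}
(-1)^{|\mu|}\prod_{\beta\in\Delta_n^+}\ \prod_{k\ge1}\Big((\mu+\rho,\beta)-\tfrac k2(\beta,\beta)\Big)^{\epsilon(\mu-k\beta)} .
\end{equation}
\end{theorem}

Every $\tau$ satisfies the hypothesis after twisting by a large multiple of $\zeta$. By Remark \ref{twist}, these twists determine the eigenvalues for $\tau$ itself.

\begin{proof}
We first recall why \eqref{J} is bijective; this is the theorem of Schwarz \cite{Sw1}. Let $\alpha_0$ be the non-compact simple root. It is long, and $(\beta,\alpha_0)\ge0$ for $\beta\in\Delta_n^+$ because $\p^+$ is abelian. Each $\lambda\in\Lambda$ is the highest weight of $\tau$ plus a sum of roots in $\Delta_n^+$, so it is dominant.

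Let $W=W_\lambda$. The space $\Hom_K(W^+,\cP)$ can be identified with $\Hom_K(\mathcal M(\lambda),V)$, where $\mathcal M(\lambda)=S(\p^-)\otimes W^+$ is the generalized Verma module. Under this identification $J$ is the pull-back along $\mathcal M(\lambda)\to W$. The kernel of $\mathcal M(\lambda)\to W$ is a quotient of $\mathcal M(\lambda')$, where $\lambda'=\lambda-((\lambda,\alpha_0)+1)\alpha_0$. The highest weight $\eta$ of any of its $K$-types satisfies $(\eta,\alpha_0)\le(\lambda',\alpha_0)<0$. So the kernel does not contain $\tau$, and $J$ is bijective.

(1) Let $d=|\mu|$. Since $R(X)\varphi_{\iota,x}(g)=-\iota(Xg^{-1}x)$, formula \eqref{LT} gives $\cL_T\iota=(-1)^d\sum T_{ik}\,\iota\,\bar u_ku_i$. The part of $\iota^\sharp$ of degree $d$ is $(-1)^d\sum u_k\otimes\iota\bar u_k$, and $u_i^*=\bar u_i$ on $W$. Hence, for the Hilbert--Schmidt inner products,
\begin{equation}\label{HS}
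\langle\cL_T\iota,\iota'\rangle=(-1)^d\langle T\iota^\sharp,\iota'^{\,\sharp}\rangle .
\end{equation}
The image $\iota^\sharp(W_\lambda)$ is spanned by derivatives of $\iota^\sharp(W_\lambda^+)\subset\cP[\lambda]$. This proves (1).

(2) For $\lambda=\mu$ the map $T\iota^\sharp$ vanishes on $\p^-W_\mu$, which is the orthogonal complement of $W_\mu^+$. So \eqref{HS} says that $\cL_T$ acts as $(-1)^dJ^*TJ$. As $J$ is bijective, $T\mapsto J^*TJ$ is a bijection from $\End_K(\cP[\mu])$ onto $\End(\Hom_K(W_\mu,V))$. By \eqref{basis} and (1), the map in (2) is block triangular with these bijections on the diagonal.

(3) Uniqueness follows from (2), and it remains to compute the scalar $J^*J$. Let $q:S^d(\p^-)\otimes W_\mu^+\to W_\mu$ be the multiplication map, with the Fock inner product on its source. Then $\|J\iota\|=\|\iota\circ q\|$. So $J^*J$ is the eigenvalue of $q^*q$ on the unique copy of $\tau$ in $\mathcal M(\mu)$. In other words, it is the ratio of the contravariant form to the Fock form on this copy.

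Twist both $\mu$ and $\tau$ by $\ell\zeta$. The action of $[z,w]$ changes by $\ell(z,w)$, so the ratio becomes a monic polynomial in $\ell$. Jantzen's formula \cite{J} states that the determinant of the contravariant form on a weight space of $\mathcal M(\mu)$ is, up to a non-zero factor independent of the twist,
$$\prod_{\beta\in\Delta_n^+}\prod_{k\ge1}\Big((\mu+\rho,\beta)-\tfrac k2(\beta,\beta)\Big)^{N(\mu-k\beta)} .$$
Here $N(\eta)$ is the multiplicity of the given weight in the virtual module $\det(s)\,\mathcal M(s(\eta+\rho)-\rho)$, where $s$ is the element of the Weyl group of $K$ making $s(\eta+\rho)-\rho$ dominant for $K$; and $N(\eta)=0$ if there is no such $s$. Weight multiplicities and $K$-multiplicities are related by a unitriangular matrix. So the same formula holds on the multiplicity space of $\tau$, with exponents $\epsilon(\mu-k\beta)$. Each factor is monic in $\ell$, because $(\zeta,\beta)=1$. The constant factor is therefore $1$, and \eqref{hook} follows.
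\end{proof}

\subsection{Matrix spherical functions}

For $E\in\End_M(V)$ consider the Eisenstein integral
$$\Phi_{\nu,E}(g)=\int_K\Psi_\nu(kg)\,E\,\tau(k)\,dk .$$
Let $\ev_w:\cP_n\to V$ be evaluation at $w\in\p^-$. For $t\in\R^r$ put
$$w_t=\sum_j\sinh(t_j)f_j,\qquad c_t=\prod_j(\cosh t_j)^{\tau(H_j)/2}.$$

\begin{proposition}\label{binomial}
Let $\tau$ be arbitrary, and let $\Theta_n\in\End_K(\cP_n)$ be the average over $K$ of $B^{[n]}(\nu)\,E\,B^{[n]}(-\bar\nu)^*$. For $t$ near $0$,
$$\Phi_{\nu,E}\Big(\exp\sum_jt_j\xi_j\Big)=c_t\Big(\sum_{n\ge0}(-1)^n\ev_{w_t}\Theta_n\ev_{w_t}^*\Big)c_t .$$
If $\tau|_M$ is multiplicity-free and $E=\frac{\dim\tau}{\dim\sigma}\pr_\sigma$, then
$$\Theta_n=\sum_{|\mu|=n}\frac{\dim\tau}{\dim\cP[\mu]}\ \omega(\cL_\mu)(\sigma,\nu)\,\pr_\mu ,$$
with coefficients given by \eqref{tableau}.
\end{proposition}

\begin{proof}
The function $\Phi=\Phi_{\nu,E}$ extends holomorphically to a neighbourhood of $1$ in $G^\C$, and $\Phi(k_1gk_2)=\tau(k_2)^{-1}\Phi(g)\tau(k_1)^{-1}$. By invariance under the centre of $K$, only terms of equal degree in $\bar w$ and $w$ occur in the Taylor series
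$$\Phi(\exp\bar w\,\exp w)=\sum_n\ev_w\Theta_n'\ev_w^*,\qquad w\in\p^- .$$
Here $\Theta_n'\in\End_K(\cP_n)$ has entries $(\Theta_n')_{ki}=R(u_i)R(\bar u_k)\Phi(1)$.

Let $T\in\End_K(\cP_n)$. Then $\cL_T\Phi_{\nu,E}=\Phi_{\nu,\omega(\cL_T)(\nu)E}$, and $\tr\Phi_{\nu,E}(1)=\tr E$. By \eqref{LT} and \eqref{closed},
$$(-1)^n\tr(T\Theta_n')=\tr(\cL_T\Phi)(1)=\tr\big(\omega(\cL_T)(\nu)E\big)=\tr(T\Theta_n).$$
Hence $\Theta_n'=(-1)^n\Theta_n$. Taking $T=\pr_\mu$ gives the formula for $\Theta_n$ in the multiplicity-free case. Finally, a computation in $SL(2,\C)^r$ gives
$$\exp\sum_jt_j\xi_j=\delta\,\exp(\bar w_t)\exp(w_t)\,\delta,\qquad \delta=\exp\Big(-\tfrac12\sum_j\log(\cosh t_j)H_j\Big),$$
and $\tau(\delta)^{-1}=c_t$.
\end{proof}

\end{document}
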